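# Group gradings on the simple Lie algebras of Cartan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p>3$. For every abelian group $G$ we classify the $G$-gradings on all finite-dimensional simple Lie algebras of Cartan type: types $W,S,H,K$, restricted or not, including the filtered deformations. For $p>5$ these are all the non-classical simple Lie algebras. The complete invariant is a short list of tensors on a cotangent space, and we determine which lists occur. For the restricted Hamiltonian and contact algebras we obtain explicit parameters and all fine gradings, which include continuous families. In each of the four non-restricted series, the classification contains that of pairs of matrices up to simultaneous similarity.

## 1. Introduction

By the Block–Wilson–Strade–Premet theorem [PS], a finite-dimensional simple Lie algebra over $k$ is classical, of Cartan type, or (if $p=5$) a Melikyan algebra. A central problem in the theory of gradings is to classify the group gradings on these algebras. The support of such a grading generates an abelian group [EK], so we take $G$ abelian and write it additively.

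**Previous results.** Bahturin and Kochetov [BK1] classified the $G$-gradings in types $A,B,C,D$ other than $D_4$. For later work on classical algebras see [EK] and [KY]. Much less is known in Cartan type, where the automorphism group schemes are not smooth.

- Bahturin and Kochetov [BK2] classified the gradings on the restricted algebras $W(m;\underline1)$, $S(m;\underline1)^{(1)}$ and $H(2;\underline1)^{(2)}$. They left $H(2r;\underline1)^{(2)}$, $r>1$, as an open problem. They did not treat contact or non-restricted algebras.
- McGraw [M] described the gradings on the $\mathbb Z$-graded Cartan type algebras by groups without $p$-torsion.
- Demushkin [D] classified the maximal tori of the restricted algebras. These give certain gradings by elementary $p$-groups.

To my knowledge these are the strongest previous results.

**New results.** Theorem A classifies the gradings by every group on every simple algebra of Cartan type. For elementary $p$-groups it classifies the tuples of commuting toral derivations of these algebras. Theorem B makes the answer explicit for the restricted types $H$ and $K$, and so solves the problem left open in [BK2]. Theorem C shows that the non-restricted problem is wild, so the linear-algebra invariants of Theorem A cannot in general be replaced by a list of the usual kind. The Melikyan algebras are not treated here.

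**Sources of the method.** Skryabin [Sk1] classified ungraded Hamiltonian and contact forms using their low-order terms and cohomology classes. Theorem A is an equivariant version of that idea, applied also to the divided power structure. The open-orbit argument in §6 is an algebraic form of Moser's trick. Proposition 4.1 is closely related to results on automorphism schemes of Waterhouse [W1], Skryabin [Sk2] and Bahturin–Kochetov [BK2]. We give a uniform proof of it.

## 2. The algebras

Fix $\underline n=(n_1,\dots,n_m)$ and put $N=\sum n_i$. The divided power algebra $R=\mathcal O(m;\underline n)$ is a truncated polynomial algebra in $N$ variables:
$$R=k[y_{ij}]/(y_{ij}^p),\qquad y_{ij}=x_i^{(p^j)},\quad 0\le j<n_i .$$
Let $\mathfrak m$ be its maximal ideal. We call the corresponding point the origin and write $\eta(0)$ for the value there of a function, form or vector field.

Put $W=\bigoplus R\partial_i\subset\operatorname{Der}R$. Let $\Omega$ be the de Rham complex of $R$, generated by the $dy_{ij}$. Let $\Omega_W$ be its quotient consisting of the alternating $R$-multilinear forms on $W$. Write $\mathcal L_\xi$ for the Lie derivative, $d_\alpha\eta=d\eta+\alpha\wedge\eta$, and $\operatorname{dlog}f=f^{-1}df$.

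A *simple Lie algebra of Cartan type* is the last term $L$ of the derived series of one of the following algebras [St, §4.2 and Ch. 6].

- **Type $W$.** The algebra $W$ itself.
- **Types $S$ and $H$.** The algebra $\{\xi\in W:\mathcal L_\xi\omega+\alpha(\xi)\omega=0\}$. Here $\alpha\in\Omega^1_W$ is closed, $\omega\in\Omega_W^q$ satisfies $d_\alpha\omega=0$, and $\omega$ is *nondegenerate*: $\xi\mapsto i_\xi\omega$ is a bijection $W\to\Omega_W^{q-1}$. In type $S$, $q=m\ge3$. In type $H$, $q=2$.
- **Type $K$.** The algebra $\{\xi\in W:\mathcal L_\xi\theta\in R\theta\}$. Here $m\ge3$, $\theta\in\Omega_W^1$, $\theta(0)\ne0$, and $d\theta$ is nondegenerate on $\ker\theta$.

In types $S$ and $H$ one usually writes the form as $u\omega$, with $u$ in the completed divided power algebra and $\operatorname{dlog}u=\alpha$. The pair $(\alpha-\operatorname{dlog}f,\,f\omega)$ defines the same algebra for any $f\in R^\times$. We say that $L$ is of the *first kind* if $\alpha$ can be made zero in this way, and of the *second kind* otherwise.

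We use three known facts.

**(F1)** [St, §4.2 and Ch. 6]. Give each $x_i$ weight $1$, except that $x_m$ has weight $2$ in type $K$. In suitable coordinates, the resulting *natural filtration* $L_{(j)}$ satisfies
$$\mathfrak s\subset\operatorname{gr}L\subset X(m;\underline n).$$
Here $X(m;\underline n)$ is the standard $\mathbb Z$-graded algebra of the same type, and $\mathfrak s=X(m;\underline n)^{(2)}$ is simple. Isomorphisms preserve the type and the natural filtration.

**(F2)** [St, Theorem 7.1.2]. The map $\operatorname{ad}$ identifies the $N$-dimensional span of $\mathfrak s_{<0}$ and the $\partial_i^{p^j}$, $0<j<n_i$, with the negative-weight part of $\operatorname{Der}\mathfrak s$.

**(F3)** (Krylyuk; see [Sk1, Propositions 1.9 and 1.17]). The cohomology of $\Omega_W$ is the exterior algebra on the classes of $x_i^{(p^{n_i}-1)}dx_i$. If $\alpha$ is closed and not in $\operatorname{dlog}R^\times$, then $(\Omega_W,d_\alpha)$ is acyclic.

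By (F1), $RL=W$, and $L_{(0)}$ is the isotropy algebra of the origin. It determines the filtration. Indeed $L_{(-1)}=L$, except that $L_{(-1)}=L_{(0)}+[[L_{(0)},L_{(0)}],L]$ in type $K$, and
$$L_{(j+1)}=\{\xi\in L_{(j)}:[\xi,L_{(-1)}]\subset L_{(j)}\}\qquad(j\ge0).$$
These formulas remain valid after extending scalars to any commutative $k$-algebra.

## 3. Results

### Frames and symbols

A *frame* $(P,E,\rho)$ consists of

- a finite elementary abelian $p$-subgroup $P\subset G$;
- a finite-dimensional $G/P$-graded vector space $E$;
- a surjective linear map $\rho:E\to P_k:=P\otimes_{\mathbb F_p}k$ that vanishes on $E_x$ for $x\neq0$.

An isomorphism between frames with the same $P$ is a graded linear isomorphism commuting with $\rho$.

For $g\in G$, write $\bar g=g+P$. Put $\hat g=g\otimes1\in P_k$ if $g\in P$, and $\hat g=0$ otherwise.

Let $E'$ be the Frobenius twist of $E$, with its $p$-semilinear bijection $v\mapsto v'$. Grade $E'$ by $G$, giving $(E_{\bar g})'$ the degree $pg$. Define the linear map $\rho':E'\to P_k$ by $\rho'(v')=\operatorname{Fr}(\rho v)$, where $\operatorname{Fr}(h\otimes c)=h\otimes c^p$. Extend $\rho$ and $\rho'$ to exterior algebras, and set
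$$\mathcal J^j_g=\{(a,b)\in(\Lambda^jE)_{\bar g}\oplus(\Lambda^{j+1}E)_{\bar g}:\ \rho b=\hat g\wedge\rho a\}\qquad(j\ge0),$$
$$\mathcal Z^j_g=\{(a,c)\in(\Lambda^jE)_{\bar g}\oplus(\Lambda^jE')_g:\ \rho a-\rho'c\in\hat g\wedge\Lambda^{j-1}P_k\}\qquad(j\ge1).$$

In the application $E=\mathfrak m/\mathfrak m^2$. An element of $\mathcal J$ will record $(\eta(0),(d\eta)(0))$ for a form $\eta$. An element of $\mathcal Z$ will record the value and the cohomology class of a closed form.

The operations on these spaces imitate those on forms. On $\mathcal J$ put
$$d(a,b)=(b,0),\qquad (a,b)\wedge(\tilde a,\tilde b)=(a\wedge\tilde a,\ b\wedge\tilde a+(-1)^ja\wedge\tilde b)\quad\text{for }(a,b)\in\mathcal J^j.$$
Multiply elements of $\mathcal Z$ componentwise, and let $(a,c)\in\mathcal Z$ act on $\mathcal J$ as $(a,0)$. A *unit* is an element $f=(a,b)\in\mathcal J^0_h$ with $a\ne0$. For a unit put $\operatorname{dlog}f=(b/a,(b/a)')\in\mathcal Z^1_0$.

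**Definition.** A *$G$-symbol of type $W$* is a frame together with a subspace $Q\subset E\oplus E'$ such that:

1. $Q$ is the sum of the spaces $Q_g=Q\cap\mathcal Z^1_g$.
2. For some basis $e_{ij}$ of $E$ $(1\le i\le m,\ 0\le j<n_i)$, not necessarily homogeneous, the pairs $(e_{i,j+1},e_{ij}')$ with $j<n_i-1$ form a basis of $Q$.

Let $V\subset E^*$ be the annihilator of the first components of $Q$, so $\dim V=m$. Symbols of the other types carry a degree $g\in G$ and the following further data.

| Type | Data | Conditions |
|---|---|---|
| $S,H$, first kind | $\omega=(a,c)\in\mathcal Z^q_g$ | $a$ is nondegenerate on $V$ |
| $S,H$, second kind | $\alpha\in\mathcal Z^1_0$, $\theta\in\mathcal J^{q-1}_g$ | $\alpha\notin Q+\{(v,v'):v\in E\}$; the first component of $d_\alpha\theta$ is nondegenerate on $V$ |
| $K$ | $\theta=(a,b)\in\mathcal J^1_g$ | $a$ is nonzero on $V$; $b$ is nondegenerate on $V\cap\ker a$ |

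The restrictions on $m$ and $q$ are those of §2. Two symbols are *equivalent* if they are related by isomorphisms of frames and by the following *moves*, one for each row:
$$\omega\mapsto \varepsilon\omega+\sum\lambda_i\wedge\eta_i\qquad(\varepsilon\in k^\times,\ \eta_i\in\mathcal Z^{q-1}),\tag{M1}$$
$$(\alpha,\theta)\mapsto\Big(\alpha+\lambda-\operatorname{dlog}f,\ \ f\big(\theta+d_\alpha\eta+\sum\lambda_i\wedge\eta_i\big)\Big)\qquad(\eta,\eta_i\in\mathcal J^{q-2}),\tag{M2}$$
$$\theta\mapsto f\big(\theta+\sum\eta_i\lambda_i\big)\qquad(\eta_i\in\mathcal J^0).\tag{M3}$$
Here $\lambda\in Q_0$, the $\lambda_i\in Q$ are homogeneous, and every term added to $\omega$ or $\theta$ has degree $g$. The unit $f$ may have any degree $h\in P$, and it changes $g$ to $g+h$.

**Theorem A.** *The isomorphism classes of $G$-graded simple Lie algebras of Cartan type are in bijection with the equivalence classes of $G$-symbols. The bijection preserves the type, the kind and the multiset $\underline n$.*

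*The grading induced by a homomorphism $\varphi:G\to\tilde G$ corresponds to replacing $P$ by $\varphi(P)$ and $\rho$ by $\varphi\rho$, and applying $\varphi$ to all degrees. In particular, the $G$-gradings on a given $L$ are classified by those $G$-symbols whose image for $\tilde G=0$ is equivalent to the symbol of $L$.*

For example, take $L=W(1;2)$ and $P=G=\mathbb Z_p^2$. Then $E=P_k$, and $Q$ is spanned by $(\operatorname{Fr}e,e')$, where $e$ and $\operatorname{Fr}e$ are independent. These gradings are therefore parametrized by $\mathbb P^1(k)\setminus\mathbb P^1(\mathbb F_p)$.

### The restricted Hamiltonian and contact algebras

Fix $r\ge1$. Let $\mathcal K_t(\bar g)$ be the set of multisets
$$\{\gamma_1,\ \bar g-\gamma_1,\ \dots,\ \gamma_r,\ \bar g-\gamma_r\}$$
in $G/P$ with $\gamma_1=\dots=\gamma_t=0$. It is empty if $t>r$.

In the following forms $u_i^p=1$, all other variables have $p$-th power zero, and $\ell=[1:\ell_2:\dots:\ell_s]\in\mathbb P^{s-1}(k)$:
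$$\theta_{r,s}=\sum_{i\le s}y_i\operatorname{dlog}u_i+\sum_{s<i\le r}y_i\,dx_i,$$
$$\theta^\ell_{r,s}=\operatorname{dlog}u_1+\sum_{1<i\le s}(\ell_i+y_i)\operatorname{dlog}u_i+\sum_{s<i\le r+1}y_i\,dx_i .$$

**Theorem B.** *In (a) and (b), $P$ runs over the finite elementary abelian $p$-subgroups of $G$, and $s$ is its rank.*

**(a)** *The $G$-gradings on $H(2r;\underline1)^{(2)}$ are classified up to isomorphism by the quadruples $(P,g,\kappa,\ell)$ with $g\in G$ such that either*

- *$\ell=0$ and $\kappa\in\mathcal K_s(\bar g)$; or*
- *$g\in P\setminus\{0\}$, $\ell$ is a line in $P_k/k\hat g$, and $\kappa\in\mathcal K_{s-1}(0)$.*

**(b)** *The $G$-gradings on $K(2r+1;\underline1)^{(1)}$ are classified up to isomorphism by the quadruples $(P,\bar g,\kappa,\ell)$ with $\bar g\in G/P$ such that either*

- *$\ell=0$ and $\kappa\in\mathcal K_s(\bar g)$; or*
- *$\bar g=0$, $\ell$ is a line in $P_k$, and $\kappa\in\mathcal K_{s-1}(0)$.*

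**(c)** *Up to equivalence, the fine group gradings are the universal gradings that make the variables and one of the following forms homogeneous:*
$$H:\quad d\theta_{r,s}\ \ (0\le s\le r),\qquad d(u_0\theta^\ell_{r-1,s-1})\ \ (2\le s\le r+1);$$
$$K:\quad dz+\theta_{r,s}\ \ (0\le s\le r),\qquad \theta^\ell_{r,s}\ \ (1\le s\le r+1).$$
*The universal group is $\mathbb Z_p^s\times\mathbb Z^{r+1-s}$. The only equivalences within the list come from the action on $\ell$ of $GL_{s-1}(\mathbb F_p)$ in type $H$ and of $GL_s(\mathbb F_p)$ in type $K$.*

Thus $H(2r;\underline1)^{(2)}$ for $r\ge2$, and every restricted contact algebra, has infinitely many inequivalent fine gradings.

### Wildness

**Theorem C.** *For each type $X\in\{W,S,H,K\}$ and each $d\ge1$, there is a simple algebra $X(m;\underline n)^{(2)}$, with $m\le10d+1$ and all $n_i\le2$, that carries $\mathbb Z_p$-gradings $\Gamma_{A,B}$ indexed by pairs of $d\times d$ matrices. Two of these gradings are isomorphic if and only if the pairs are simultaneously similar.*

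## 4. Gradings extend to the coordinate algebra

A $G$-grading is the same as an action of the diagonalizable group scheme with character group $G$. We also use the equivalence between restricted Lie algebras and group schemes of height one [DG, II, §7].

**Proposition 4.1.** *Let $L\subset\operatorname{Der}R$ be simple of Cartan type. Every $G$-grading on $L$ is induced by a unique $G$-grading on $R$. Every isomorphism of such graded Lie algebras is induced by a graded isomorphism of their coordinate algebras. The module $W$, and the line $R\omega$ or $R\theta$ in $\Omega_W$, are determined by $L$ and are graded.*

*Proof.* We recover $\mathcal X=\operatorname{Spec}R$ as a scheme of filtrations of $L$.

**Step 1.** Let $\mathbf U$ be the group scheme of automorphisms $u$ of $\mathfrak s$ such that $u-1$ strictly lowers weights. We claim that $\dim k[\mathbf U]=p^N$.

By (F1), $\mathbf U(k)=1$. By (F2), $\operatorname{Lie}\mathbf U$ is an $N$-dimensional restricted subalgebra of $\operatorname{Der}R$, and none of its nonzero elements vanishes at the origin. By [W2, §14.4],
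$$k[\mathbf U]\cong k[t_1,\dots,t_N]/(t_i^{p^{h_i}}).$$
Suppose some $h_i>1$. Then there is $u\in\mathbf U(k[t]/(t^{p^2}))$ with $u\equiv1+t\operatorname{ad}\delta \pmod{t^2}$ and $\delta\neq0$.

Modulo $t^p$, the point $u$ lies in the Frobenius kernel. So modulo $t^p$ it is conjugation by an automorphism $\sigma=1+t\delta+\cdots$ of $R\otimes k[t]/(t^p)$. Put $\chi(h)=(\sigma h)(0)$. Choose a generator $f=y_{ij}$ with $(\delta f)(0)\ne0$. Then $\chi(f^{p-1})\ne0$.

We construct $c\in\mathfrak s$ with $\chi\circ c\ne0$ and $(\operatorname{ad}c)^2=0$. For $F\in R$ let $D(F)$ be, according to the type, $F\partial_1$, or $\partial_2(F)\partial_1-\partial_1(F)\partial_2$, or the Hamiltonian field of $F$, or the contact field of $F$. In each case
$$D(F)=F\zeta+\pi(F,\cdot)$$
for a vector field $\zeta$ and an alternating biderivation $\pi$.

In type $W$ take $c=D(f^{p-1})$. In the other types $D(f^{p-1})$ and $D(f^{p-1}x_1)$ lie in $\mathfrak s$, since neither function involves the top monomial. Moreover
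$$D(f^{p-1}x_1)-x_1D(f^{p-1})=f^{p-1}\pi(x_1,\cdot),$$
and $\pi(x_1,\cdot)$ is nonzero at the origin. So one of these two fields, which we call $c$, satisfies $\chi\circ c\ne0$.

We have $c(R)\subset f^{p-2}R$ and $c(f)\in f^{p-1}R$. Hence $c$ raises the $f$-adic order by at least $p-2$, while any derivation lowers it by at most $1$. Thus $[c,[c,\xi]]$ maps $R$ into $f^{2p-5}R=0$ for every $\xi$, as $p\ge5$. It follows that $(\operatorname{ad}uc)^2=0$ as well.

Write $(uc)(0)=\sum v_i\partial_i$. Since $\chi\circ c\neq0$, some $v_i$ is nonzero modulo $t^p$, and then $v_i^2\ne0$. For this $i$, the algebra $\mathfrak s$ contains a field
$$\xi=x_i^2\partial_j+(\text{terms whose coefficients have ordinary degree}\ge3).$$
In types $W$ and $S$ take $x_i^2\partial_j$, with $j\neq i$ in type $S$. In types $H$ and $K$ take a multiple of $D(x_i^3)$, or of $D(x_m^2x_1)$ when $i=m$ in type $K$. The value of $[uc,[uc,\xi]]$ at the origin is $2v_i^2\partial_j\ne0$. This contradiction proves the claim.

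**Step 2.** Consider the scheme of flags $(F_j)$ in $L$ with $\dim F_j=\dim L_{(j)}$ and $[F_i,F_j]\subset F_{i+j}$. Let $\mathcal F$ be its local scheme at the natural filtration. We claim that $\mathcal F$ has length at most $p^N$.

Identify $L$ with $\operatorname{gr}L$ as a vector space. Write the bracket as $\mu=\mu_0+\mu_1+\cdots$, where $\mu_j$ raises weight by $j$. Nearby flags are uniquely of the form $(uL_{(j)})$ with $u-1$ strictly lowering weights. Give degree $e$ to the entries of $u$ that lower weight by $e$.

The equations of $\mathcal F$ say that, for each $e>0$, the component of $u^{-1}\mu(u\,\cdot,u\,\cdot)$ lowering weight by $e$ vanishes. All terms of this equation have degree at least $e$. Its part of degree $e$ is the same equation for $\mu_0$. These parts together say that $u$ is an automorphism of $\operatorname{gr}L$.

The group scheme of such $u$ embeds in $\mathbf U$, since $\mathfrak s=(\operatorname{gr}L)^{(2)}$ has zero centralizer in $\operatorname{gr}L$. So the associated graded ring of $k[\mathcal F]$ is a quotient of $k[\mathbf U]$, and the claim follows.

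**Step 3.** Let $L_p\subset\operatorname{Der}R$ be the restricted subalgebra generated by $L$, and let $\mathbf L$ be the corresponding group of height one. It acts on $\mathcal X$ and on $L$.

Lift the standard basis of $\mathfrak s_{<0}$ to $\xi_1,\dots,\xi_m\in L$. The lowest terms of the $N$ elements $\xi_i^{p^j}$, $0\le j<n_i$, form a basis of the space in (F2). Hence no nonzero linear combination of these elements vanishes at the origin or preserves the natural filtration. On the other hand, an element of $L_p$ that vanishes at the origin preserves $L_{(0)}$, and hence the filtration.

So the origin and the filtration have the same stabilizer in $\mathbf L$, of index $p^N$. Therefore $\mathbf L$ is transitive on $\mathcal X$, and $\mathcal X$ is isomorphic to the orbit of the filtration. By Step 2 this orbit is all of $\mathcal F$.

The isomorphism $\mathcal X\to\mathcal F$ sends a point to the filtration determined by its isotropy algebra. It is therefore equivariant for every group scheme that acts on $R$ and normalizes $L$. This proves uniqueness.

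**Step 4.** The finite scheme $\mathcal F$ is open in the scheme of filtrations. By (F1), the $k$-points of $\mathbf A=\mathbf{Aut}(L)$ fix its closed point. Hence $\mathbf A$ acts on $\mathcal F\cong\mathcal X$, compatibly with the action of $\mathbf L$.

The differential of $\mathbf A\to\mathbf{Aut}(R)$ sends $\operatorname{ad}\xi$ to $\xi$. So the inclusion $L\subset\operatorname{Der}R$ is $\mathbf A$-equivariant, and every grading on $L$ extends to $R$. The construction is functorial for isomorphisms by (F1). Also $W=RL$ is graded.

In type $S$ we have $R\omega=\Omega_W^m$. In types $H$ and $K$, the line $k\omega(0)$, respectively $k\theta(0)$, is the space of $[L_{(0)},L_{(0)}]$-invariants in the fibre of $\Omega_W^2$, respectively $\Omega^1_W$. It is therefore stable under the stabilizer of the origin in $\mathbf A$, and extends to an $\mathbf A$-stable line subbundle. This subbundle is $R\omega$, respectively $R\theta$, because both are $\mathbf L$-stable and have the same fibre. ∎

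## 5. Homogeneous differential forms

Let $R$ be any $G$-graded truncated polynomial algebra. We first recall its structure (compare [BK2]).

The degrees of homogeneous units form a subgroup $P$. It is an elementary $p$-group, because $f^p=f(0)^p$. The homogeneous non-units span a graded ideal $I$. The homogeneous units with value $1$ identify $R/I$ with the group algebra $k[P]$.

The ideal $\mathfrak m$ is $G/P$-graded, and the cotangent space of $k[P]$ is $P_k$. So $E=\mathfrak m/\mathfrak m^2$, with its natural map $\rho:E\to P_k$, is a frame.

Choose homogeneous units $u_i$ with value $1$ whose degrees form a basis of $P$. Choose homogeneous $z_l\in I$ so that the $du_i(0)$ and $dz_l(0)$ form a basis of $E$. By counting dimensions,
$$R=k[u_i,z_l]/(u_i^p-1,\ z_l^p),\qquad I=(z_l).$$
This presentation also shows that every frame occurs.

The Cartier isomorphism identifies $H^*(\Omega)$ with $\Lambda E'$, sending $[f^{p-1}df]$ to $(df(0))'$. It respects the $G$-gradings. Write $Z^j$ for the closed $j$-forms. Define the *symbol* of a form $\theta$ to be $(\theta(0),(d\theta)(0))$, and the *closed symbol* of $\eta\in Z^j$ to be $(\eta(0),[\eta])$.

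**Lemma 5.1.**

*(a) The symbol maps $\Omega^j_g$ onto $\mathcal J^j_g$, with kernel $\big(I^2\Omega^j+d(I^2\Omega^{j-1})\big)_g$.*

*(b) For $j\ge1$, the closed symbol maps $Z^j_g$ onto $\mathcal Z^j_g$, with kernel $d(I^2\Omega^{j-1})_g$.*

*(c) Every isomorphism of frames lifts to an isomorphism of graded algebras.*

*Proof.* (a) The stated subspace has zero symbol. The module $\Omega$ is free on the exterior monomials $\mu$ in the closed homogeneous forms $\operatorname{dlog}u_i$ and $dz_l$. Modulo $I^2\Omega$, the space $\Omega^j_g$ has a basis consisting of forms $u\mu$ and $uz_l\mu$. Here $u$ is a monomial in the $u_i$, determined by $g$ and the other factors.

Whenever $\mu$ has the form $dz_l\wedge\nu$, replace $u\mu$ by $d(uz_l\nu)$. This again gives a basis. Its symbols are of three sorts:

- $(\mu(0),\,du(0)\wedge\mu(0))$, where $\mu$ involves no $dz_l$ (this requires $g\in P$);
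- $(\mu(0),0)$, where $\mu$ involves some $dz_l$;
- $(0,\,dz_l(0)\wedge\mu(0))$.

They span $\mathcal J^j_g$, and the first components of the first two sorts are linearly independent. So modulo $I^2\Omega$ the kernel consists of the relations among symbols of the third sort. These are spanned by the forms
$$uz_l\,dz_l\wedge\nu\qquad\text{and}\qquad u(z_l\,dz_h+z_h\,dz_l)\wedge\nu .$$
Modulo $I^2\Omega$, each is a multiple of some $d(uz_lz_h\nu)$, with $h=l$ in the first case.

(b) The products of the forms $\operatorname{dlog}u_i$ and $z_l^{p-1}dz_l$ represent a homogeneous basis of cohomology. Their closed symbols $(a,c)$ satisfy $\rho a=\rho'c$. By (a), the exact forms of degree $g$ give precisely the pairs $(b,0)$ with $b\in(\Lambda^jE)_{\bar g}$ and $\rho b\in\hat g\wedge\Lambda^{j-1}P_k$. So the image is $\mathcal Z^j_g$.

A form in the kernel is $d\theta$, where $\theta$ has degree $g$ and symbol $(a,0)$. Thus $\hat g\wedge\rho a=0$. We claim that some closed form of degree $g$ has value $a$. If $g\ne0$, then $\rho a\in\hat g\wedge\Lambda^{j-2}P_k$, so an exact form will do (when $j=1$, we have $a=0$). If $g=0$, use in addition the products of the $\operatorname{dlog}u_i$, including the empty product. Subtract this closed form from $\theta$ and apply (a).

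(c) By (a) with $j=0$, we can send each generator to a homogeneous element with the same degree and value and with the prescribed differential. The relations hold automatically. The resulting map is bijective because it is bijective on cotangent spaces. ∎

The symbol maps respect products, $d$ and $\operatorname{dlog}$, as these were defined in §3.

We will use the following principle repeatedly.

**Orbit principle.** *Let a smooth algebraic group act on an affine space. If the differential of the orbit map is surjective at every point, then the action is transitive and the stabilizers are smooth.*

Indeed, the orbit maps are then smooth. So all orbits are open, and an affine space is irreducible.

For example, $(1+I^2)_0$ acts on $d(I^2)_0$ by adding $\operatorname{dlog}f$, and the differential is $h\mapsto dh$. Hence
$$\operatorname{dlog}(1+I^2)_0=d(I^2)_0.\tag{5.1}$$

Let $\mathcal N$ be the group of graded automorphisms of $R$ that are trivial on $R/I^2$. Each generator may be changed by an arbitrary element of $I^2$ of the same degree. So $\mathcal N$ is an affine space, with Lie algebra $(I^2\operatorname{Der}R)_0$. It preserves all symbols.

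**Lemma 5.2.** *Let $\lambda_1,\dots,\lambda_e$ be homogeneous closed $1$-forms with independent values at the origin, and let $W\subset\operatorname{Der}R$ be their annihilator. Then $\mathcal N$ is transitive on the tuples of closed forms with the same degrees and closed symbols. The stabilizer of $(\lambda_i)$ is smooth, with Lie algebra $(I^2W)_0$.*

*Proof.* By Lemma 5.1 these tuples form the affine space $\prod_i\big(\lambda_i+d(I^2)_{\deg\lambda_i}\big)$. At a point $(\tilde\lambda_i)$, the differential of the orbit map is $\xi\mapsto\big(d(\tilde\lambda_i(\xi))\big)_i$. It is surjective because the $\tilde\lambda_i$ extend to a homogeneous $R$-basis of $\Omega^1$. Its kernel is $(I^2W)_0$ because $d$ is injective on $I^2$. ∎

## 6. Proof of Theorem A

We encode the divided power structure by closed $1$-forms. On $\mathcal O(m;\underline n)$, let $Q^{\rm st}$ be the span of
$$dy_{i,j+1}+y_{ij}^{p-1}dy_{ij}\qquad(0\le j<n_i-1).$$
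Its annihilator is $W$, so $\Omega_W=\Omega/(Q^{\rm st}\wedge\Omega)$. The closed symbols of these forms are the pairs $(e_{i,j+1},e'_{ij})$, where $e_{ij}=dy_{ij}(0)$.

**Lemma 6.1.** *Restriction maps $Z^j$ onto the closed forms in $\Omega_W^j$, with kernel $Q^{\rm st}\wedge Z^{j-1}$. In particular, $Q^{\rm st}$ is the space of all closed $1$-forms that vanish on $W$.*

*Proof.* By (F3), restriction is surjective on cohomology, and its kernel there is generated by the classes of $Q^{\rm st}$. This gives surjectivity on closed forms.

Let $\eta$ be in the kernel. After subtracting an element of $Q^{\rm st}\wedge Z^{j-1}$, we have $\eta=d\theta$. Then $\theta$ is closed on $W$. So it is a closed form plus $\sum\lambda_i\wedge\theta_i$ with $\lambda_i\in Q^{\rm st}$. Hence $\eta=-\sum\lambda_i\wedge d\theta_i$. ∎

Combine Lemma 6.1 with Lemma 5.1(b) and (5.1) for the trivial group. We find that $\alpha\in Z^1$ restricts to an element of $\operatorname{dlog}R^\times$ exactly when its closed symbol is the sum of the closed symbol of an element of $Q^{\rm st}$ and a pair $(v,v')$. This accounts for the condition on $\alpha$ in §3.

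A *presentation* consists of:

- a $G$-graded truncated polynomial algebra $R$;
- a graded subspace $Q\subset Z^1$ that corresponds to $Q^{\rm st}$ under some ungraded isomorphism $R\cong\mathcal O(m;\underline n)$;
- homogeneous forms in $\Omega$ whose symbols are as in the table of §3, where $\omega$ and $\alpha$ are closed and are represented by their closed symbols.

A presentation has a symbol. It also defines a graded simple Lie algebra: let $W$ be the annihilator of $Q$, and restrict the forms to $W$, taking $\omega=d_\alpha\theta$ in the second kind.

The moves (M1)–(M3) make sense for forms and do not change this graded algebra. By Lemma 5.1, every move on the symbol lifts to a move on the presentation.

**Lemma 6.2.** *Every $G$-graded simple algebra of Cartan type has a presentation. It is unique up to graded isomorphism of $R$ and moves.*

*Proof.* By Proposition 4.1, $L$ determines the graded algebra $R$ and the graded module $W$. By Lemma 6.1 it determines the graded space $Q$.

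Choose a homogeneous generator of the line $R\omega$ or $R\theta$. It is unique up to a homogeneous unit. In type $K$, two homogeneous lifts of such generators to $\Omega$ differ by (M3).

In types $S$ and $H$, we have $\mathcal L_\xi\omega=-\alpha(\xi)\omega$ for $\xi\in L$. Since $RL=W$, this determines $\alpha$ and shows that it has degree $0$.

In the first kind, the solutions of $df=f\alpha$ on $W$ form a graded one-dimensional space. Multiplying $\omega$ by a nonzero solution makes $\alpha=0$, keeps $\omega$ homogeneous, and determines $\omega$ up to a scalar. By Lemma 6.1, $\omega$ has a closed homogeneous lift, unique up to (M1).

In the second kind, $\alpha$ has a closed lift of degree $0$, unique modulo $Q_0$. By (F3), $\omega=d_\alpha\theta$ on $W$ for a homogeneous $\theta$. This $\theta$ is unique modulo $d_\alpha\Omega^{q-2}+Q\wedge\Omega^{q-2}$. Together with the choice of generator, these ambiguities are exactly (M2). ∎

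**Proposition 6.3.** *Two presentations on the same graded algebra $R$ with the same symbol define isomorphic graded Lie algebras.*

*Proof.* Both subspaces of closed $1$-forms embed in $E'$ as graded spaces. So they have homogeneous bases with the same degrees and closed symbols. By Lemma 5.2 we may assume that they are the same space $Q$. This settles type $W$.

The pointwise stabilizer $\mathcal N_Q$ is smooth, has Lie algebra $(I^2W)_0$, and acts on $\Omega_W$. Put $\mathcal M=\mathcal N_Q\ltimes(1+I^2)_0$. In each remaining case we apply the orbit principle.

*First kind.* The restrictions to $W$ of the closed forms with the given closed symbol make up the affine space
$$\omega+d(I^2\Omega_W^{q-1})_g .$$
The group $\mathcal N_Q$ acts on it. The differential at $\tilde\omega$ is $\xi\mapsto d\,i_\xi\tilde\omega$. It is surjective, since contraction with the nondegenerate homogeneous form $\tilde\omega$ maps $(I^2W)_0$ onto $(I^2\Omega_W^{q-1})_g$.

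*Second kind.* The group $\mathcal M$ acts by $(\alpha,\theta)\mapsto(\sigma\alpha-\operatorname{dlog}f,\ f\sigma\theta)$. This action preserves symbols and the isomorphism class of the graded Lie algebra. Its differential on $\alpha+d(I^2)_0$ is $(\xi,h)\mapsto d(\alpha(\xi)-h)$, which is surjective. So we may assume that the two presentations have the same $\alpha$. The stabilizer $\mathcal M_\alpha$ is smooth, with Lie algebra $\{(\xi,\alpha(\xi)):\xi\in(I^2W)_0\}$.

We have $I^2\Omega+d(I^2\Omega)=I^2\Omega+d_\alpha(I^2\Omega)$. Hence, as $\tilde\theta$ runs over the forms with the given symbol, the restriction of $d_\alpha\tilde\theta$ runs over
$$\omega+d_\alpha(I^2\Omega_W^{q-1})_g .$$
The group $\mathcal M_\alpha$ acts on this space. The differential at $\tilde\omega$ is
$$\xi\mapsto\mathcal L_\xi\tilde\omega+\alpha(\xi)\tilde\omega=d_\alpha(i_\xi\tilde\omega),$$
which is surjective as before.

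*Type $K$.* The group $\mathcal M$ acts by $\theta\mapsto f\sigma\theta$ on $\theta+(I^2\Omega^1_W+dI^2)_g$. The differential at $\tilde\theta$ is
$$(\xi,h)\mapsto d(\tilde\theta(\xi))+i_\xi d\tilde\theta+h\tilde\theta .$$
The pairs with $\xi\in\ker\tilde\theta$ give all of $(I^2\Omega_W^1)_g$. Let $\zeta$ be the Reeb field, defined by $\tilde\theta(\zeta)=1$ and $i_\zeta d\tilde\theta=0$. It has degree $-g$. For $F\in(I^2)_g$, the pair $(F\zeta,0)$ gives $dF$. So the differential is surjective. ∎

We can now finish the proof of Theorem A. By Lemma 6.2, the class of the symbol is an invariant of the graded Lie algebra.

Suppose two symbols are equivalent. Lift the isomorphisms of frames and the moves that relate them. This produces two presentations on one graded algebra with the same symbol, and Proposition 6.3 applies.

Given any symbol, realize its frame by a graded algebra $R$. By Lemma 5.1, lift a homogeneous basis of $Q$, and the remaining data, to homogeneous forms. Condition 2 in the definition of a symbol, together with Lemma 5.2 for the trivial group, shows that the lifted space is isomorphic to $Q^{\rm st}$ when the grading is ignored. So the lifts form a presentation with the given symbol.

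Finally, let $\varphi:G\to\tilde G$ be a homomorphism. A $\tilde G$-homogeneous unit has a $G$-homogeneous component that is a unit, so the new subgroup is $\varphi(P)$. The other assertions about $\varphi$ follow from the definitions. ∎

## 7. Proof of Theorem B

Here $Q=0$ and $V=E^*$. Dualizing $\rho$ gives an embedding $P_k^*\hookrightarrow E_0^*$.

We need one observation from linear algebra. Let $M$ be a $G/P$-graded space of dimension $2r$, and let $b\in(\Lambda^2M)_{\bar g}$ be nondegenerate. There is a homogeneous symplectic basis, so $(M,b)$ is classified by its multiset of degrees $\kappa\in\mathcal K_0(\bar g)$. Let $T$ be a space with an alternating form $\beta$, where $\beta=0$ if $\bar g\ne0$. Put $t=\dim T-\frac12\operatorname{rank}\beta$.

> $(*)$ An embedding $T\to M_0^*$ that pulls $b$ back to $\beta$ exists if and only if $\kappa\in\mathcal K_t(\bar g)$. Any two such embeddings differ by a graded isometry.

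For $\bar g=0$ this is Witt's theorem. For $\bar g\ne0$ it holds because $M_0^*$ is isotropic and is paired with a different component.

**(a)** The ungraded symbol is that of $H(2r;\underline1)^{(2)}$ exactly when it is of the first kind with $\omega=(a,0)$. Then $\rho a=\hat g\wedge v$ for some $v\in P_k$. The only move is scaling. Put $\ell=0$ if $\rho a=0$. Otherwise let $\ell$ be the line spanned by $v$ in $P_k/k\hat g$. Apply $(*)$ with $M=E$, $T=P_k^*$ and $\beta=\rho a$, which has rank $0$ or $2$.

**(b)** Let $\theta=(a,b)$. Put $\ell=k\rho(a)$, and let $\kappa$ be the multiset of degrees of $E/ka$. Then $\bar g$, $\kappa$ and $\ell$ are invariants. Using (M3), fix a representative $g$ of $\bar g$, with $g=0$ if $\bar g=0$. Then $\rho b=0$. The space $V$ is the graded direct sum of $\ker a$ and the line $\operatorname{rad}b$.

If $\ell=0$, then $P_k^*$ is an isotropic subspace of $\ker a$, and $(*)$ applies with $t=s$.

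If $\ell\ne0$, then $g=0$. Scale so that $\rho a$ is a chosen generator of $\ell$, and fix $\tau\in P_k^*$ with $a(\tau)=1$. The vector $w=i_\tau b$ lies in $E_0\cap\ker\rho$, so $(1,w)$ is a unit of degree $0$. It replaces $b$ by $b+w\wedge a$, whose radical is $k\tau$. What remains is the isotropic subspace $P_k^*\cap\ker a$ of $\ker a$, and $(*)$ applies with $t=s-1$.

For $G=0$ this leaves a single class. So all these symbols belong to $K(2r+1;\underline1)^{(1)}$.

**(c)** Call the listed gradings *models*. The group of a model is $G_s=\mathbb Z_p^s\times\mathbb Z^{r+1-s}$, and $P$ is its torsion subgroup. Its invariant $\ell$ is zero in the first family and is the displayed parameter in the second. The degrees of the variables generate $G_s$. By uniqueness in Proposition 4.1, so does the support of the grading on $L$.

Every grading is induced from a model. To see this, assign to the $u_i$ the elements of a basis of $P$, ordered so that the first coordinate of $\ell$ is nonzero when $\ell\neq0$. In the second Hamiltonian family take $\deg u_0=g$. Give the form degree $g$, and give the $x_i$ degrees representing the remaining $\gamma_i$ in $\kappa$. The induced grading has the prescribed invariants.

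Now let $\tilde\Gamma$ be a refinement of a model $\Gamma$ with group $G_s$, and let $U$ be the universal group of $\tilde\Gamma$. We obtain surjections
$$G_{\tilde s}\to U\to G_s$$
that induce $\tilde\Gamma$ from a model, and $\Gamma$ from $\tilde\Gamma$. By Theorem A the composite maps torsion onto torsion, so $\tilde s\ge s$. Comparing free ranks gives $\tilde s\le s$. A surjective endomorphism of $G_s$ is bijective, so $U\to G_s$ is an isomorphism. Thus every model is fine, with universal group $G_s$, and every fine grading is equivalent to a model.

Two models are equivalent exactly when an isomorphism of their universal groups matches their invariants. Such an isomorphism preserves $s$ and the vanishing of $\ell$. It acts on a nonzero $\ell$ through $GL(P/\langle g\rangle)$ in type $H$ and through $GL(P)$ in type $K$. All these transformations occur, since an automorphism of $P$ extends by the identity on the free factor. ∎

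## 8. Proof of Theorem C

We use the classical encoding of a pair of matrices by five subspaces. Let $C=k^d\oplus k^d$. Let $M=M_0\oplus\dots\oplus M_4$, where $M_i=k^d$ has degree $i\in\mathbb Z_p$. These five degrees are distinct because $p\ge5$. Define an embedding
$$\iota_{A,B}:C\to M,\qquad(v,w)\mapsto(v,\ w,\ w-v,\ w-Av,\ w-Bv).$$

Put $\tilde M=M$ in types $W$ and $S$, $\tilde M=M\oplus M^*$ in type $H$, and $\tilde M=M\oplus M^*\oplus ka$ in type $K$, with $\deg a=0$. Take $P=0$ and
$$E=\tilde M\oplus C',\qquad Q=\{(c',(\iota_{A,B}c)'):c\in C\},$$
where the Frobenius twist $C'$ is placed in degree $0$. All of $E'$ has degree $0$, so $Q\subset\mathcal Z_0^1$. This is a symbol of type $W$ with $m=\dim\tilde M$. Exactly $2d$ of the $n_i$ equal $2$, and the others equal $1$.

Let $b\in M\wedge M^*$ be the canonical element. Add $\omega=(\mathrm{vol}_M,0)$ in type $S$, $\omega=(b,0)$ in type $H$, and $\theta=(a,b)$ in type $K$.

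Extend a basis of $\iota_{A,B}C$ to a basis of $M$, and take the dual basis of $M^*$. In these bases the ungraded symbol is that of a fixed standard algebra $X(m;\underline n)^{(2)}$. So Theorem A gives a grading $\Gamma_{A,B}$ on that algebra.

A simultaneous similarity acts on each $M_i$ and induces an isomorphism of symbols.

Conversely, suppose $\Gamma_{A,B}\cong\Gamma_{\tilde A,\tilde B}$. Moves do not change $Q$, so some graded automorphism of $E$ carries one space $Q$ to the other. It preserves $C'$, and induces a graded automorphism of $\tilde M=E/C'$ that carries $\iota_{A,B}C$ to $\iota_{\tilde A,\tilde B}C$.

The resulting automorphism of $C$ matches the kernels of the five components of the two embeddings. The first three kernels are the two axes and the diagonal, so this automorphism is $T\oplus T$ for some $T\in GL_d(k)$. The last two kernels are the graphs of the matrices, so $\tilde A=TAT^{-1}$ and $\tilde B=TBT^{-1}$. ∎
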